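\documentclass{llncs}

\usepackage{amssymb,amsmath}
\newcommand{\NP}{{\sf NP}}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title{A Short Proof of the Linear Kernel for\\ Square Roots of Almost Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The {\sc Square Root with Labels} problem asks whether a given graph is the square of a graph that uses certain prescribed edges and avoids certain others. Golovach, Kratsch, Paulusma and Stewart showed that the problem has a kernel with at most $137k$ vertices on planar$+kv$ graphs, that is, on graphs with a set of at most $k$ vertices whose deletion leaves a planar graph. We give a short, self-contained proof of their theorem with the same bound. The reduction is triggered by a cut vertex in a neighbourhood and has no case distinction. The analysis needs a single $K_5$ minor in place of the Harary--Karp--Tutte characterization of planar squares, so it also covers graphs that are $k$ vertices away from being $K_5$-minor-free.
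\end{abstract}

\section{Introduction}\label{s-intro}

Joining every two vertices at distance~2 in a graph $H$ produces its \emph{square}~$H^2$, and $H$ is then called a \emph{square root} of $H^2$. Squaring a graph is easy, but undoing the operation is not: the {\sc Square Root} problem, which is to decide whether an input graph has a square root, is \NP-complete by a theorem of Motwani and Sudan~\cite{MS94}.

\subsection{Existing Results}\label{s-existing}

One line of work restricts the root. Polynomial-time algorithms are known for finding a root that is a tree (Lin and Skiena~\cite{LS95}), is bipartite (Lau~\cite{Lau06}), or has girth at least~6 (Farzad, Lau, Le and Tuy~\cite{FLLT12}). Ducoffe~\cite{Du19} related the cut vertices of a root to the clique cutsets of its square and obtained such algorithms for further classes. In contrast, Dvo\v{r}\'ak, Moore and Lahiri~\cite{DML22} showed that it is \NP-complete to decide whether there is a planar$+6v$ root.

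A second line of work, to which this paper belongs, restricts the input graph. Harary, Karp and Tutte~\cite{HKT67} described the graphs with a planar square in terms of their degrees, blocks and cut vertices. Lin and Skiena~\cite{LS95} solved {\sc Square Root} in linear time on planar graphs, and Nestoridis and Thilikos~\cite{NT14} did so on every proper minor-closed class. Lau and Corneil~\cite{LC04} proved that the problem remains \NP-complete on chordal graphs.

Cochefert, Couturier, Golovach, Kratsch and Paulusma~\cite{CCGKP13,CCGKP16} gave parameterized algorithms for finding roots with few or many edges. They introduced the labelled problem, in which a reduction rule can record the edges that it has found to be required or forbidden. Golovach, Kratsch, Paulusma and Stewart~\cite{GKPS17} then proved that {\sc Square Root with Labels} has a linear kernel on planar$+kv$ graphs. Theirs is the only proof of this theorem that we know of. Its reduction rule acts on \emph{recognizable edges}, which are defined by four conditions, and treats edges between true twins separately. Its size bound comes from the Harary--Karp--Tutte theorem and a sequence of claims on the blocks of the root.

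\subsection{Our Results}\label{s-our}

We give a simpler proof of the theorem of~\cite{GKPS17}, with the same bound of $137k$ vertices. As there, the algorithm is not given the set $X$ whose deletion makes the input planar.

The overall plan is that of~\cite{GKPS17}: cut root edges that lie on no cycle of length at most~6, record the outcome in labels, discard small components, and count the remaining vertices by their distance from $X$. Our Lemmas~\ref{l-forced}--\ref{l-rule} are counterparts of Lemmas~1--3 of that paper, and the clique bound that starts our count is also taken from it. The simplification comes from two changes.

First, we replace recognizable edges by a connectivity test. In a square $G=H^2$, the neighbourhood $N_G(u)$ is dominated by the clique $N_H(u)$. Hence a cut vertex $v$ of $G[N_G(u)]$ must belong to this clique, and the root edges at $u$ and $v$ can be read off from the components that $v$ separates (Section~\ref{s-hinge}). We use this only when $u$ has a neighbour not adjacent to $v$. Such a neighbour tells the two sides apart, as it does in~\cite{CCGKP16,GKPS17}, and we show that the remaining case is not needed. So twins play no part in our rule (Section~\ref{s-reduce}). Connectivity of neighbourhoods is a classical notion, studied by Chartrand and Pippert~\cite{CP74}, and our test can be viewed as a local relative of Ducoffe's use of cutsets~\cite{Du19}.

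Second, we do not decompose the root into blocks. One lemma, which exhibits a $K_5$ minor where two short cycles of the root meet, replaces the Harary--Karp--Tutte theorem and the claims built on it. It shows that the part of the root far from $X$ falls into pieces of at most ten vertices (Section~\ref{s-kernel}). The only facts about planar graphs that we use are that they are closed under taking subgraphs and have no $K_5$ minor. Section~\ref{s-app} records the resulting extension of the theorem, and Section~\ref{s-con} closes with two questions.

\section{Preliminaries}\label{s-pre}

Graphs are finite and simple. A graph $G$ has vertex set $V_G$ and edge set $E_G$. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighbourhoods of $v$, $\dist_G$ for distance, and $G[U]$ for the subgraph induced by $U$. Deletion of vertices or edges is denoted by a minus sign. A vertex of degree~1 is \emph{pendant}, and so is the edge incident with it. An edge $uv$ of $H$ is \emph{dominating} if $N_H[u]\cup N_H[v]=V_H$. A cycle is \emph{short} if its length is at most~6.

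If $G=H^2$, then $H$ is a spanning subgraph of $G$, the components of $H$ and $G$ have the same vertex sets, and every set $N_H[v]$ is a clique of $G$. We use these three facts throughout.

A \emph{kernelization} is a polynomial-time algorithm that either decides an instance with parameter $k$ or returns an equivalent instance, the \emph{kernel}, whose size and parameter are bounded by a function of $k$. As in the proof in~\cite{GKPS17}, the size of a kernel is measured by its number of vertices.

\section{Hinges}\label{s-hinge}

This section introduces the configuration on which our reduction acts.

\begin{definition}\label{d-hinge}
A \emph{hinge} of a graph $G$ is an induced path $wuv$ such that the graph $L=G[N_G(u)\setminus\{v\}]$ is disconnected. Its \emph{sides} $(P,Q)$ are defined as follows: $Q$ consists of the vertices of $L$ outside the component that contains $w$, and $P=(N_G(u)\cap N_G(v))\setminus Q$.
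\end{definition}

\noindent
The set $P$ lies in the component of $L$ that contains $w$. Hence $P$ and $Q$ are disjoint, and no edge of $G$ joins them. For example, in the square of a path $x_1x_2x_3x_4x_5$, the path $x_1x_3x_4$ is a hinge with sides $(\{x_2\},\{x_5\})$.

A hinge determines all root edges at $u$ and $v$.

\begin{lemma}\label{l-forced}
Let $wuv$ be a hinge of $G$ with sides $(P,Q)$. Every square root $H$ of $G$ satisfies $N_H(u)=P\cup\{v\}$ and $N_H(v)=Q\cup\{u\}$.
\end{lemma}

\begin{proof}
Put $P'=N_H(u)\setminus\{v\}$ and $Q'=N_H(v)\setminus\{u\}$; both are cliques of $G$. Let $M$ be the set of vertices of $L$ that belong to $P'$ or have a neighbour in $P'$ in~$H$. As $P'$ is a clique of $L$, the set $M$ lies in one component of $L$, so $M\neq V_L$. A vertex $z\in V_L\setminus M$ can be within distance~2 of $u$ in $H$ only through the path $uvz$. Hence $uv\in E_H$ and $V_L=M\cup Q'$. Since $L$ is disconnected, $M$ and $Q'$ are its two components. As $wv\notin E_G$, we have $w\in M$, and therefore $Q'=Q$.

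The vertices of $P'$ lie in $M$ and are adjacent to both $u$ and $v$ in $G$, so $P'\subseteq P$. Conversely, let $p\in P$. Then $p\in N_G(v)\setminus N_H(v)$, so in $H$ the vertex $p$ has a neighbour in $N_H(v)=Q\cup\{u\}$. It has none in $Q$, and so $p\in P'$.\qed
\end{proof}

In the absence of hinges, a root has many short cycles.

\begin{lemma}\label{l-short}
Let $H$ be a square root of a connected graph $G$ with no hinge. Every edge of $H$ that is neither pendant nor dominating lies on a short cycle of $H$.
\end{lemma}

\begin{proof}
Let $uv$ be such an edge. As $H$ is connected and $uv$ is not dominating, some vertex $w$ is at distance exactly~2 from $\{u,v\}$ in $H$, say $\dist_H(w,u)=2$. The sets $W=N_G(u)\setminus N_H[v]$ and $Q=N_H(v)\setminus\{u\}$ partition $N_G(u)\setminus\{v\}$. We have $w\in W$, and $Q\neq\emptyset$ because $v$ is not pendant. Every vertex of $W$ is within distance~2 of $u$ in $H-uv$.

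Since $wuv$ is not a hinge, $G$ contains the edge $wv$ or an edge between $W$ and~$Q$. The ends of this edge are joined in $H$ by a path of length at most~2. This path does not use $uv$: in the first case because $wu\notin E_H$, and in the second because neither end is $u$ or $v$. Hence $\dist_{H-uv}(u,v)\leq 2+2+1=5$.\qed
\end{proof}

\section{The Hinge Reduction Rule}\label{s-reduce}

We first state the labelled problem of~\cite{CCGKP13} formally.

\begin{description}
\item[{\sc Square Root with Labels}]
\item[Input:] a graph $G$, a set $R\subseteq E_G$ of required edges and a set $B\subseteq E_G$ of forbidden edges.
\item[Question:] does $G$ have a square root that contains all of $R$ and no edge of $B$?
\end{description}

\noindent
Such a root is a \emph{solution} of the instance $(G,R,B)$. The rule below fixes the edges given by Lemma~\ref{l-forced} and then cuts the root edge $uv$.

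\medskip
\noindent
{\bf Hinge Reduction.} While $G$ has a hinge $wuv$, with sides $(P,Q)$, do the following.
\begin{enumerate}
\item Let $T=\{uv\}\cup\{up\mid p\in P\}\cup\{vq\mid q\in Q\}$, and let $S$ consist of all other edges of $G$ incident with $u$ or $v$. If $T\not\subseteq E_G\setminus B$ or $S\cap R\neq\emptyset$, answer {\tt no}.
\item Let $D=\{uv\}\cup\{uq\mid q\in Q\}\cup\{vp\mid p\in P\}$, and replace $(G,R,B)$ by
$$(G-D,\ (R\cup T)\setminus D,\ (B\cup S)\setminus D).$$
\end{enumerate}

\begin{lemma}\label{l-rule}
{\bf Hinge Reduction} runs in polynomial time. It either correctly answers {\tt no} or turns $(G,R,B)$ into an equivalent instance whose graph is a subgraph of $G$ with no hinge.
\end{lemma}

\begin{proof}
Hinges can be found by testing all induced paths on three vertices, and every round deletes an edge. So the running time is polynomial, and it remains to check one round.

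Call a spanning subgraph $H$ of $G$ \emph{admissible} if the set of its edges incident with $u$ or $v$ is exactly $T$. By Lemma~\ref{l-forced}, every square root of $G$ is admissible, which justifies Step~1. Suppose that Step~2 is reached. The new labels force every solution of the new instance to be of the form $H-uv$ with $H$ admissible. It therefore suffices to show that an admissible $H$ solves the old instance if and only if $H-uv$ solves the new one.

On the edges incident with $u$ or $v$, both graphs respect their labels, and on all other edges the graphs and the labels agree. Now consider the squares. The paths of length at most~2 in $H$ that use $uv$ join exactly the pairs in $D$. None of these pairs is within distance~2 in $H-uv$, because there $u$ and $v$ have the neighbourhoods $P$ and $Q$, which are disjoint and not joined by any edge. So the edge set of $H^2$ is the disjoint union of $D$ and the edge set of $(H-uv)^2$. As $D\subseteq E_G$, it follows that $H^2=G$ if and only if $(H-uv)^2=G-D$.\qed
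\end{proof}

\section{The Linear Kernel}\label{s-kernel}

We need two structural lemmas. Call a short cycle of $H$ \emph{maximal} if its vertex set is not properly contained in that of another short cycle of $H$. A vertex that lies on a short cycle also lies on a maximal one.

\begin{lemma}\label{l-minor}
Let $G=H^2$, let $C$ be a maximal short cycle of $H$, and let $v$ be a vertex of $C$ such that $G[N_G[v]]$ has no $K_5$ minor. Then no edge $vc\in E_H$ with $c\notin V_C$ lies on a short cycle of $H$.
\end{lemma}

\begin{proof}
Suppose that $vc$ is such an edge, and let $C'$ be a shortest cycle of $H$ through it; so $C'$ is short. Let $a$ and $b$ be the neighbours of $v$ on $C$. The clique $N_H[v]$ of $G$ has at most four vertices, so it equals $\{v,a,b,c\}$, and we may assume that $C'$ uses $vb$. Then $a\notin V_{C'}$, since otherwise the chord $va$ would give a shorter cycle through $vc$. The cycles $C$ and $C'$ are not both triangles, since otherwise the cycle $vabcv$ would contradict the maximality of $C$.

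If $C$ is not a triangle, write $C=vaa_1\cdots b_1bv$, where possibly $a_1=b_1$. If $C'$ is not a triangle, write $C'=vcc_2\cdots b_2bv$, where possibly $c_2=b_2$. Let $Z$ consist of those of $a_1,b_1,b_2,c_2$ that are defined. Then $Z\subseteq N_G(v)\setminus\{a,b,c\}$, and $Z$ contains a vertex $b'\in\{b_1,b_2\}$.

Each of the pairs $(a_1,b_1)$, $(b_1,b_2)$ and $(b_2,c_2)$, when defined, is within distance~2 in $H$: the first and last because the cycles are short, and the middle one through~$b$. Hence $G[Z]$ is connected. In $G$, the vertex $b'$ is adjacent to $v$ and~$b$. The vertex $a$ is adjacent to $a_1$ or, if $C$ is a triangle, to $b'$. Likewise, $c$ is adjacent to $c_2$ or to $b'$. Contracting $Z$ thus extends the clique $\{v,a,b,c\}$ to a $K_5$ minor of $G[N_G[v]]$, a contradiction.\qed
\end{proof}

The second lemma bounds the size of a reduced graph.

\begin{lemma}\label{l-size}
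Let $G$ be a connected graph that has a square root but no hinge. If $X\subseteq V_G$ is non-empty and $G-X$ is planar, then $|V_G|\leq 137|X|$.
\end{lemma}

\begin{proof}
Let $H$ be a square root of $G$, and let $L_i$ be the set of vertices at distance~$i$ from $X$ in $H$. For every vertex $v$, the set $N_H[v]\setminus X$ is a clique of $G-X$, so it has at most four vertices. Thus, in $H$, a vertex of $X$ has at most four neighbours outside $X$, and any other vertex has at most three. This gives $|L_1|\leq 4|X|$ and $|L_2|\leq 12|X|$. As each vertex of $L_2$ has a neighbour in $L_1$, at most $24|X|$ edges of $H$ join $L_2$ to $L_3$.

Let $K$ be a component of $H-(X\cup L_1\cup L_2)$, and let $e(K)$ be the number of edges of $H$ that leave $K$. All of them join $L_3$ to $L_2$. We show that $|V_K|\leq 5e(K)$. Summing over all $K$ then yields
$$|V_G|\leq (1+4+12+5\cdot 24)\,|X|=137|X|.$$

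As $H$ is connected, it has an edge $zy$ with $z\in V_K$ and $y\in L_2$. If $z$ is pendant in $H$, then $|V_K|=1=e(K)$. So assume that it is not, and let $U$ be the set of vertices of $K$ that are not pendant in $H$. Then $H[U]$ is connected, and every other vertex of $K$ is a pendant neighbour of a vertex of $U$.

For $v\in V_K$, the set $N_G[v]$ is disjoint from $X$. Hence $G[N_G[v]]$ is planar, $v$ has degree at most~3 in $H$, and no edge of $H$ at $v$ is dominating. By Lemma~\ref{l-short}, every non-pendant edge of $H$ at $v$ lies on a short cycle. In particular this holds for $zy$, since $y$ also has a neighbour in $L_1$. So $z$ lies on a maximal short cycle $C$.

By Lemma~\ref{l-minor}, whenever $C$ contains a vertex of $K$, it contains all non-pendant neighbours of that vertex in $H$. Starting from $z$, we find that $C$ contains $y$ and all of $U$. Therefore $|U|\leq 5$, and $e(K)\geq 2$ because $C$ both enters and leaves $K$. Each vertex of $U$ has two neighbours on $C$ and thus at most one pendant neighbour. Hence $|V_K|\leq 10\leq 5e(K)$.\qed
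\end{proof}

The theorem of Golovach, Kratsch, Paulusma and Stewart now follows.

\begin{theorem}\label{t-main}
On planar$+kv$ graphs, {\sc Square Root with Labels} parameterized by $k$ has a kernel with at most $137k$ vertices.
\end{theorem}

\begin{proof}
Apply {\bf Hinge Reduction}. By Lemma~\ref{l-rule}, we either answer {\tt no} or reach an equivalent instance with no hinge. An instance has a solution if and only if each of its components, with the labels on it, has one. Solve every component with at most 137 vertices by brute force, in constant time each. Answer {\tt no} if one of them has no solution, and otherwise delete them all. The resulting instance $(G',R',B')$ is equivalent to the input, and $G'$ has no hinge. Being a subgraph of the input graph, $G'$ is planar$+kv$; let $X$ be a set of at most $k$ vertices such that $G'-X$ is planar.

Suppose that $G'$ has a square root. Every component $F$ of $G'$ meets $X$, since otherwise $F$ is planar and Lemma~\ref{l-size}, applied to any one-vertex subset of $V_F$, gives $|V_F|\leq 137$. So Lemma~\ref{l-size} gives $|V_F|\leq 137|X\cap V_F|$ for every $F$, and hence $|V_{G'}|\leq 137k$.

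Accordingly, we answer {\tt no} if $|V_{G'}|>137k$, and otherwise return $(G',R',B')$ with parameter $k$. The set $X$ was used only in the analysis.\qed
\end{proof}

\noindent
{\bf Remark 1.}
The brute-force step can be limited to components with at most 12 vertices, as in~\cite{GKPS17}. Let $H$ be a root of a connected planar graph with no hinge; its maximum degree is at most~3. If $H$ has no edge or has a dominating edge, then it has at most six vertices. Otherwise $H$ is not a star, so it has a non-pendant edge. Lemmas~\ref{l-short} and~\ref{l-minor} then show that $V_H$ consists of the vertices of a maximal short cycle and at most one pendant neighbour of each.

\section{Another Application}\label{s-app}

Let $\mathcal{L}$ be the class of graphs in which every closed neighbourhood induces a graph with no $K_5$ minor. It contains all $K_5$-minor-free graphs. Since it also contains all triangle-free graphs, it lies in no proper minor-closed class.

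\begin{theorem}\label{t-local}
On graphs that can be turned into a member of $\mathcal{L}$ by deleting at most $k$ vertices, {\sc Square Root with Labels} parameterized by $k$ has a kernel with at most $137k$ vertices.
\end{theorem}

\begin{proof}
The proofs of Lemma~\ref{l-size} and Theorem~\ref{t-main} use three properties of planar graphs: they are closed under taking subgraphs, their cliques have at most four vertices, and their closed neighbourhoods induce graphs with no $K_5$ minor. The class $\mathcal{L}$ has all three, so both proofs apply to it.\qed
\end{proof}

\section{Conclusions}\label{s-con}

The linear kernel for {\sc Square Root with Labels} on planar$+kv$ graphs rests on two local facts. A hinge determines the root edges around it, and two short cycles of the root that meet as in Lemma~\ref{l-minor} create a $K_5$ minor. We leave two questions. Our rule, like that of~\cite{GKPS17}, introduces labels even when the input has none; does {\sc Square Root} on planar$+kv$ graphs have a linear kernel without labels? And how far can the constant 137 be lowered?

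\end{document}
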